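# Solenoidal attractors with bounded combinatorics are shy: a proof from the a priori bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smania proved that in a generic analytic family of multimodal maps, almost no map has a solenoidal attractor with bounded combinatorics. We give a short proof that does not use the convergence or the hyperbolicity of renormalization. Starting from the real and complex a priori bounds, we show that these maps form a countable union of closed, directionally porous sets.

## 1. Introduction

Let $\Omega\supset[-1,1]$ be a bounded domain, symmetric about $\mathbb R$. Let $\mathcal B_{\mathbb C}$ be the affine space of functions holomorphic on $\Omega$ and continuous on $\overline\Omega$ with $f(\pm1)=-1$, with the sup norm. Let $\mathcal B$ consist of those that are real on the real line. (One may also impose $f'(0)=0$; nothing below changes.) Let $\mathcal M\subset\mathcal B$ be the open set of maps with $f((-1,1))\subset(-1,1)$ and $f'(\pm1)\ne0$ whose critical points in $[-1,1]$ are quadratic.

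A *solenoidal attractor* of $f$ is the intersection $\Lambda$ of a nested sequence of cycles of intervals, with increasing periods $n_k$, each cycle containing a critical point. A *cycle* consists of nondegenerate closed intervals with disjoint interiors, each mapped into the next. The attractor has *bounded combinatorics* if $\sup n_{k+1}/n_k<\infty$. Let $\mathcal S\subset\mathcal M$ be the set of maps with such an attractor.

**Theorem A.** *Let $\mathcal U\subset\mathcal M$ be open and $m\ge1$. Consider the continuous maps $\gamma:\overline{\mathbb D}^m\to\mathcal B_{\mathbb C}$, holomorphic on $\mathbb D^m$, with $\gamma([-1,1]^m)\subset\mathcal U$, in the sup norm. For a residual set of $\gamma$, the set $[-1,1]^m\cap\gamma^{-1}(\mathcal S)$ has Lebesgue measure zero.*

**Previous results.** The unimodal case, for all combinatorics, is due to Lyubich [L] and Avila–Lyubich–de Melo [ALM]. Theorem A is the main theorem of Smania [S4], where $\mathcal U$ consists of the maps with negative Schwarzian derivative for which $-1$ is repelling.

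His proof is the only one I know. It starts from the a priori bounds [S1], and from the rigidity of towers and the convergence of renormalization [S2]. It then proves that the renormalization horseshoe is hyperbolic and that its stable set has empty interior in transversals. Finally it applies a theorem on stable sets in Banach spaces [S3].

**What is new.** Of these ingredients we use only the a priori bounds. We bypass the hyperbolicity theorem and do not reprove it. Call $T\subset\mathbb R$ *porous at $0$* if $\limsup_{t\to0}\operatorname{dist}(t,T)/|t|>0$. Put $\Pi(z)=z^2(z^2-1)$ and $v_j=z^j\Pi$ for $j\ge0$.

**Theorem 1.** *The set $\mathcal S$ is a countable union of relatively closed sets $E\subset\mathcal M$ with the following property. For each $f\in E$ there is $j$ such that $\{t\in\mathbb R:f+tv_j\in E\}$ is porous at $0$.*

*Proof of Theorem A from Theorem 1.* Fix $E$. Let $E^j$ be the Borel set of $f\in E$ for which $0$ is not a density point of $\{t:f+tv_j\in E\}$. Then $E=\bigcup E^j$. By Lebesgue's density theorem, $E^j$ is null on every line parallel to $v_j$.

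Put $\xi=\sum\varepsilon_j\xi_jv_j$, where the $\xi_j$ are independent and uniform on $[-1,1]$, the $\varepsilon_j$ are positive, and $\sum\varepsilon_j\|v_j\|$ is small. Integrating first in $\xi_j$ gives $\mathbb P(f+\xi\in E^j)=0$ for every $f$. By Fubini's theorem, the family $\gamma+\xi$ almost surely meets $E$ in a null set of parameters. So such families are dense.

They also form a $G_\delta$ set: since $E$ is closed, the measure of $[-1,1]^m\cap\gamma^{-1}(E)$ is upper semicontinuous in $\gamma$. Now intersect over the countably many $E$. ∎

**Plan.** Section 3 shows that push-forwards of quadratic differentials decay. This estimate is used twice. In Sections 4 and 5 it shows that, in a non-porous direction, the critical orbits move with a Hölder velocity field. In Section 6 it shows that this cannot happen in every direction $v_j$.

**Sources of ideas.** The decay estimate is a quantitative form of Thurston's contraction principle [DH]. Push-forwards and residues were applied to transversality by Epstein [E], Tsujii [T], Levin [Le] and Makienko. Section 4 builds on Sullivan's pullback argument [Su], and Section 5 uses Zalcman's rescaling idea. Directional porosity is used as in the work of Preiss and Zajíček, and polynomial approximation of local perturbations as in [ALM].

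## 2. Bounded geometry

The *$n$-intervals* of a bounded real sequence $x=(x_i)_{i\ge0}$ are the closed convex hulls of the $n$ sets $\{x_i:i\equiv j \bmod n\}$. Call $n$ a *period* if they are pairwise disjoint. Of any two periods one divides the other, because their leftmost intervals are nested.

For an integer $C$, call $x$ *$C$-regular* if it has periods $1=n_0<n_1<\cdots$, with $n_{k+1}\le Cn_k$, satisfying the two conditions below. The $n_k$-intervals are said to have *level* $k$, and the *children* of one are the intervals of the next level inside it.

* The interval of level $0$ has length in $[1/C,C]$.
* The children of any interval $I$, and the gaps between them, have length at least $|I|/C$.

Put $\kappa=1-1/C$. The intervals of level $k$ have lengths at least $C^{-k-1}$ and total length at most $C\kappa^k$. The closure $P$ of the sequence is a Cantor set.

**Lemma 2.**

(a) *In the definition one may use all periods, with the same $C$. If $n$ is a period, the affine map with $x_0\mapsto0$ and $x_n\mapsto1$ sends $(x_{ni})_i$ to a $C$-regular sequence $x^{[n]}$. It sends the omitted terms to distance at least $1/C$ from $x^{[n]}$.*

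(b) *Given $n$ and $\delta>0$, there are $M$ and $\eta>0$ with the following property. If two $C$-regular sequences are $\eta$-close for $i\le M$, then they are $\delta$-close for all $i$, and $n$ is a period of both or of neither.*

(c) *A pointwise limit of $C$-regular sequences is a uniform limit and is $C$-regular.*

*Proof.* (a) The intervals of an inserted period are hulls of groups of consecutive children, so the inequalities persist. The points $x_0,x_n$ lie in different children of their $n$-interval $I$, so $1\le |I|/|x_n-x_0|\le C$. The other $n$-intervals are at distance at least $|I|/C$ from $I$.

(b) For $M=(C^l)!$, every $C$-regular sequence satisfies $|x_i-x_{i\bmod M}|\le C\kappa^l$. If $n$ is a period, the $n$-intervals are at least $C^{-n}$ apart. Take $l$ large and $\eta$ small.

(c) Use (b), and pass to a subsequence on which each $n_k$ is eventually constant. ∎

Let $D_I$ be the open disc with the same centre as $I$ and radius $(\frac12+\frac1{4C})|I|$. Let $\mathcal D_k$ be the union of the discs of level $k$; they have disjoint closures. The discs of the children of $I$ lie in the concentric disc of radius $(\frac12+\frac\kappa{4C})|I|$. Up to similarity, the configurations formed by $D_I$ and a fixed number of generations of its descendants lie in a compact family.

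**Lemma 3.** *Let $I$ have level at least $1$. Let $h$ be holomorphic on a hyperbolic domain $W$, with $h(W)\cap P\subset I$ and $h(z_0)\in I$. Then $|h(z)-h(z_0)|\le A(C,R)|I|$ for $z$ within hyperbolic distance $R$ of $z_0$.*

*Proof.* The map $h$ omits both endpoints of a sibling of $I$. Apply Schottky's theorem. ∎

### The a priori bounds

A *polynomial-like map* is a proper holomorphic map $U\to V$ of degree at least $2$, where $U\Subset V$ are bounded topological discs. It is *real* if it commutes with conjugation.

Let $f\in\mathcal S$, let $\Lambda$ be such an attractor, and let $c\in\Lambda$ be critical. Let $n_k$ be the renormalization periods. Let $Q_{k,j}\ni f^j(c)$, $0\le j<n_k$, be the corresponding cycles of restrictive intervals. We use the following results of [S1, §3 and Theorem 1]; the first is also due to Hu [H].

**Real bounds.** *For large $k$, if $Q_{k+1,j}\subset Q_{k,i}$, then $|Q_{k+1,j}|$ and $\operatorname{dist}(Q_{k+1,j},\partial Q_{k,i})$ are uniformly comparable to $|Q_{k,i}|$.*

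**Complex bounds.** *For large $k$, the map $f^{n_k}|Q_{k,0}$ extends, without new critical points, to a real polynomial-like map $f^{n_k}:U_k\to V_k$. The moduli of $V_k\setminus\overline U_k$ are bounded below, and $\operatorname{diam}V_k=O(|Q_{k,0}|)$.*

The extension is obtained by pulling $V_k$ back along the cycle, inside a complex neighbourhood $\mathcal N$ of $\Lambda$ that can be prescribed. We take $\mathcal N\Subset\Omega$ so small that all critical points in $\overline{\mathcal N}$ lie in $\Lambda$. The degree does not depend on $k$.

By the real bounds, the hull $I_{k,j}$ of $\Lambda\cap Q_{k,j}$ lies well inside $Q_{k,j}$. As there are at least two children, its length is comparable to $|Q_{k,j}|$. Hence the orbit of $c$ is regular, with closure $\Lambda$.

Replacing each polynomial-like map by its restriction over $U_k$, we may also assume
$$\operatorname{diam}f^j(U_k)=O(|I_{k,j}|),\qquad 0\le j<n_k.\tag{1}$$
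Indeed, for some fixed $q$ the old $V_k$ meets $\Lambda$ only in $I_{k-q,0}$. So the old $f^j(U_k)$ meets $\Lambda$ in only one interval of level $k-q$. The new $U_k$ has bounded hyperbolic diameter in the old one, and Lemma 3 gives (1).

### The closed sets

Let $E_{i,C}$ consist of the $f\in\mathcal M$ such that

* the $i$-th critical point in $[-1,1]$ has a $C$-regular orbit, with closure $\Lambda$;
* each critical point in $[-1,1]$ lies in $\Lambda$ or at distance at least $1/C$ from it.

These sets are closed in $\mathcal M$ by Lemma 2(c), and they cover $\mathcal S$ by the real bounds. Conversely, if $f\in E_{i,C}$, the extrema of $f$ on an interval of deep level are attained in $\Lambda$. So these intervals form cycles, and $f\in\mathcal S$. Note that $f$ is injective on $\Lambda$ and has no periodic point there.

## 3. Decay of push-forwards

Call a real polynomial-like map $F:U\to V$ *solenoidal* if

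* some critical point has a regular orbit, whose closure $P$ contains all critical values;
* the periods can be chosen so that the intervals of each level lie in $U$ and form a cycle.

The maps given by the complex bounds are solenoidal.

For $\phi$ holomorphic on $V\setminus P$, with $\|\phi\|=\int_V|\phi|<\infty$ (area integral), put
$$F_*\phi(z)=\sum_{F(y)=z}\frac{\phi(y)}{F'(y)^2},\qquad F_*|\phi|(z)=\sum_{F(y)=z}\frac{|\phi(y)|}{|F'(y)|^2}.$$
Then $F_*\phi$ is holomorphic on $V\setminus P$, and $\int_SF_*|\phi|=\int_{F^{-1}S}|\phi|$. In particular $\|F_*\phi\|\le\int_U|\phi|$.

**Proposition 4.** *Let $F$ be solenoidal. Let $\phi$ be integrable on $V$ and holomorphic except for finitely many simple poles in $P$. There are $\omega>1$ and a sequence of times $N\to\infty$ along which*
$$\|F^N_*\phi\|+\sum_l\omega^l\int_{V\cap\mathcal D_l}|F_*^N\phi|\longrightarrow0 .$$

The idea is as follows. If there is little cancellation in $F_*^N\phi$, then all sheets of a connected covering carry about the same mass. But some sheets avoid $P$, and on those the mass cannot concentrate at small scales.

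*Proof.* Let $d$ be the degree and $s$ the number of critical values. Fix $b$ with $2^b>d^s$, and a large $k_1$ with $\mathcal D_{k_1}\Subset U$. In Steps 1–3, $k,l\ge k_1$, and $\phi$ is any integrable holomorphic function on $V\setminus P$. Write $\psi=F_*^N\phi$ and $\Psi=F_*^N|\phi|$.

**Step 1: pullbacks of discs.** Let $I$ have level $l$, let $N\le bn_l$, and let $W$ be a component of $F^{-N}(D_I)$. It is a topological disc. Call it *free* if it misses $P$. Exactly one component is not free, and it meets $P$ in just one interval of level $l$.

Each critical value visits $D_I$ once in every $n_l$ steps. Hence
$$\deg(F^N|W)\le d^{s\lceil N/n_l\rceil}\le\Delta:=d^{sb}.$$
An annulus of definite modulus adjacent to $\partial D_I$ misses $\mathcal D_{l+1}$, and so contains no critical value of $F^N$. Its preimage in $W$ is one annulus of definite modulus surrounding $W'=W\cap F^{-N}(\mathcal D_{l+1})$. Thus $W'$ has bounded hyperbolic diameter in $W$.

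Consequently there are constants $\lambda<1$ and $p$ such that
$$\int_{W'}|\phi|\le\lambda\int_W|\phi|\quad\text{if $W$ is free},\qquad W'\subset\mathcal D_{l-p}\quad\text{otherwise}.\tag{2}$$
For the first assertion, pull $\phi\,dz^2$ back by a Riemann map of $W$ centred in $W'$, and use that circle means of the modulus of a holomorphic function increase with the radius. The second follows from Lemma 3.

**Step 2: a local estimate.** For $q\ge b$ put
$$X_I=D_I\setminus\overline{\mathcal D}_{l+q+2},\qquad S_I=(D_I\cap\mathcal D_{l+q})\setminus\mathcal D_{l+q+1}\Subset X_I.$$
We claim that for $N\ge bn_l$,
$$\int_{S_I}|\psi|\le A\lambda^q\int_{X_I}\Psi+B_q\int_{X_I}(\Psi-|\psi|),\tag{3}$$
where $A$ depends only on $F$, and $B_q$ only on $F$ and $q$. Replacing $\phi$ by $F_*^{N-bn_l}\phi$ and $N$ by $bn_l$ keeps $\psi$ and does not increase $\Psi$. So assume $N=bn_l$.

Let $W$ be the non-free component over $D_I$. Its orbit passes at least $b$ times through a critical point, so its degree $e$ satisfies $d^s<2^b\le e\le\Delta$. Over a disc $D_J\subset D_I$ of level $l+b$, every component has degree at most $d^s$, because $N\le n_{l+b}$. Hence $W$ contains a free component over each such $D_J$.

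Let $\Psi_0$ be the part of the sum $\Psi$ that comes from the free components over these discs. Repeated use of (2) gives
$$\int_{S_I}\Psi_0\le\lambda^{q-b}\int_{D_I\cap\mathcal D_{l+b}}\Psi_0\le\frac{\lambda^{q-b}}{1-\lambda}\int_{X_I}\Psi .$$
Let $\psi_1,\dots,\psi_e$ be the terms of the sum $\psi$ that come from $W$. At each point of $S_I$ they include all the terms not counted in $\Psi_0$, and at least one that is counted. So on $S_I$,
$$|\psi|\le(1+\Delta)\Psi_0+\Delta\max_{i,j}|\psi_i-\psi_j| .$$
Since $\sum|\psi_i|-|\sum\psi_i|\le\Psi-|\psi|$, it remains to find $B$, depending only on $F$ and $q$, such that
$$\int_{S_I}\max_{i,j}|\psi_i-\psi_j|\le\lambda^q\int_{X_I}\sum|\psi_i|+B\int_{X_I}\Big(\sum|\psi_i|-\Big|\sum\psi_i\Big|\Big).$$

The set $W\cap F^{-N}(X_I)$ is a disc with finitely many disjoint closed discs removed. So the $\psi_i$ are the branches of one holomorphic function on a *connected* unbranched covering of $X_I$, of degree at most $\Delta$.

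If no $B$ works, take counterexamples with $B\to\infty$. Rescale $D_I$ to the unit disc and normalize the left side to be $1$. Along a subsequence the domains converge, the monodromy is constant, and the functions converge locally uniformly, since their $L^1$ norms are at most $\lambda^{-q}$. In the limit the left side is still $1$, and $\sum|\psi_i|=|\sum\psi_i|$.

Each meromorphic function $\psi_i/\sum\psi_j$ is then real, hence locally constant. As the covering is connected, all the branches coincide. This contradiction proves (3).

**Step 3: summation.** Take $N=bn_k$ and sum (3) over all intervals of levels $k_1,\dots,k$. The sets $S_I$ tile $\mathcal D_{k_1+q}\setminus\mathcal D_{k+q+1}$, and each point lies in at most $q+2$ of the sets $X_I$. For large $q$ we have $(q+2)A\lambda^q\le\frac18$, so
$$\int_{\mathcal D_{k_1+q}\setminus\mathcal D_{k+q}}|\psi|\le\tfrac18\|\phi\|+(q+2)B_q(\|\phi\|-\|\psi\|).$$

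The set $Y=F^{-1}(V\setminus\mathcal D_{k_1+q})$ is relatively compact in the connected domain $V\setminus P$. By normality and the identity theorem, there is $B'$ such that
$$\int_Y|\chi|\le\tfrac18\|\chi\|+B'\int_{V\setminus U}|\chi|$$
for all integrable holomorphic $\chi$ on $V\setminus P$. For $\chi=F_*^{N-1}\phi$, the left side bounds the integral of $|\psi|$ outside $\mathcal D_{k_1+q}$, and the last integral is at most $\|\phi\|-\|\psi\|$. Altogether, for each large $q$ there is $B$, independent of $k$ and $\phi$, with
$$\|\psi\|\le\int_{\mathcal D_{k+q}}|\psi|+\tfrac14\|\phi\|+B(\|\phi\|-\|\psi\|).\tag{4}$$

**Step 4: iteration.** Fix $\nu$ with $\max(\lambda,\kappa)<\nu<1$. Say that $\phi$ has *type $(M,k)$* if $\|\phi\|\le M$ and $\int_{V\cap\mathcal D_l}|\phi|\le M\nu^{l-k}$ for all $l$. The function in the proposition has type $(M,k_1)$ for some $M$, because $\int_{D_I}|\phi|=O(|I|)$ at levels $\ge k_1$.

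Let $\phi$ have type $(M,k)$, let $N=bn_k$, and put $a_l=\int_{\mathcal D_l}\Psi$. Then $a_k\le M$, and (2) gives
$$a_{l+1}\le\lambda a_l+M\nu^{l-p-k}\qquad(l\ge k).$$
By induction, $a_l\le A'M\nu^{l-k}$ with $A'=\nu^{-p}/(\nu-\lambda)$. Fix $q$ so large that (4) holds and $A'\nu^q\le\frac14$. Then $\psi$ has type $(\vartheta M,k+q)$, where $\vartheta=(B+\frac12)/(B+1)<1$.

After $i$ repetitions we have a push-forward of type $(\vartheta^iM,k_1+iq)$. For any $\sigma\in(0,1)$, its mass in $\mathcal D_l$ is at most
$$M\vartheta^i\min(1,\nu^{l-k_1-iq})\le M\vartheta^i\nu^{\sigma(l-k_1-iq)}.$$
Choose $\sigma$ with $\vartheta\nu^{-\sigma q}<1$, and then $1<\omega<\nu^{-\sigma}$. ∎

## 4. A bound on conjugacies

Write $K(h)$ for the dilatation of a quasiconformal map $h$. We use Teichmüller's theorem and the Reich–Strebel inequality in the following form [G, Ch. 6].

*Let $X\subset\mathbb C$ be finite with at least three points, and let $h:\mathbb C\to\mathbb C$ be quasiconformal. The isotopy class of $h$ rel $X$ contains a unique map $h_X$ of least dilatation. If $K(h_X)>1$, there is a rational function $\phi$, with simple poles in $X$ and $\int_{\mathbb C}|\phi|=1$, such that the Beltrami coefficient $\mu$ of every quasiconformal map in the class satisfies*
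$$K(h_X)\le\int_{\mathbb C}\frac{(1+|\mu|^2)|\phi|+2\operatorname{Re}(\mu\phi)}{1-|\mu|^2}.\tag{5}$$

Below, *symmetric* refers to complex conjugation.

**Proposition 5.** *Let $G_\tau:U_\tau\to V$, $0\le\tau\le1$, be a continuous family of real polynomial-like maps between smooth Jordan domains, holomorphic near $\overline U_\tau$. Assume that:*

* *$0$ is critical, its orbit $x(\tau)$ is $C$-regular, and the closure $P_\tau$ of this orbit contains all critical values;*
* *$G_0$ is solenoidal with respect to $0$;*
* *$H_\tau$ is an isotopy of symmetric diffeomorphisms of $\mathbb C$, equal to the identity outside $V$, with $H_0=\mathrm{id}$, $H_\tau(U_0)=U_\tau$, and $G_\tau\circ H_\tau=G_0$ on $\partial U_0$.*

*Then some quasiconformal $h:\mathbb C\to\mathbb C$ with $K(h)\le K(H_1)$ sends $x_i(0)$ to $x_i(1)$ for all $i$.*

*Proof.* By Lemma 2(b), $x(\tau)$ is continuous in the sup norm and its periods do not depend on $\tau$. Its intervals therefore keep their order. So $x_i(0)\mapsto x_i(\tau)$ extends to a continuous family of increasing homeomorphisms $\chi_\tau:P_0\to P_\tau$. Extend $\chi_\tau$ by $H_\tau$ to $Z=P_0\cup(\mathbb C\setminus U_0)$. Let $\mathcal H$ be the set of symmetric quasiconformal extensions of $\chi_1$ to $\mathbb C$.

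*The set $\mathcal H$ is nonempty.* Define the levels using all periods. From some deep level on, map each circle $\partial D_I$ to its counterpart by the increasing real affine map. The regions between a circle and its children lie in a compact family, so these maps have symmetric extensions of uniformly bounded dilatation. Fill in the one remaining region of $U_0$ by a symmetric diffeomorphism. The result extends to a homeomorphism across $P_0$, which is removable because it lies on a line.

*Maps in $\mathcal H$ lift.* Extend $\chi_\tau$ to a symmetric isotopy, by interpolating on the real gaps and then coning off in the two halves of $U_0$. By Alexander's trick, any two symmetric extensions of $\chi_1$ are isotopic rel $Z$. So the isotopy can be continued, rel $Z$, to any given $h\in\mathcal H$.

The critical values move continuously in $\chi_\tau(P_0)$, and $P_0$ is totally disconnected. Hence they follow the isotopy. The isotopy therefore lifts through the coverings $G_\tau$, starting at the identity. By uniqueness of path lifting, the lift is symmetric and agrees with $\chi_\tau$ on $P_0\cup\partial U_0$. Extending its endpoint by $H_1$, we obtain $h'\in\mathcal H$ with $G_1\circ h'=h\circ G_0$ on $U_0$.

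*The dilatation.* Choose $h\in\mathcal H$ of least dilatation $K$, with Beltrami coefficient $\mu$. Its $N$-th lift has coefficient $(G_0^N)^*\mu$ on $G_0^{-N}(U_0)$, and dilatation at most $K(H_1)$ elsewhere. Let $X\subset Z$ be finite and symmetric. Applying (5) to the $N$-th lift gives
$$K(h_X)\le\max\Big(K(H_1),\frac{K+K^{-1}}2\Big)+2\left|\int_{U_0}\frac{\mu}{1-|\mu|^2}\,(G_0^N)_*\phi\right|,$$
where $\phi$ does not depend on $N$. The poles of $\phi$ in $U_0$ lie in $P_0$, so Proposition 4 applies to $(G_0)_*\phi$. Hence the last term tends to $0$.

Now let $X$ increase to a dense subset of $Z$. The maps $h_X$ are symmetric by uniqueness, so a subsequence converges to an element of $\mathcal H$. Therefore $K\le\max(K(H_1),(K+K^{-1})/2)$, which forces $K\le K(H_1)$. ∎

## 5. Non-porous directions have Hölder velocities

Fix $E=E_{i,C}$ and $f\in E$, with $i$-th critical point $c$ and attractor $\Lambda$. Let $v$ be a real polynomial multiple of $\Pi$. Put $f_t=f+tv$ and $T=\{t\in\mathbb R:f_t\in E\}$.

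Each critical point $c'\in\Lambda$ has a holomorphic continuation $c'_t$. A *marked point of time $j\ge0$* is a point $x=f^j(c')$, labelled by $(c',j)$. Put $x(t)=f_t^j(c'_t)$ and $\dot x=x'(0)$. Call $v$ *tame* if for every $\beta\in(0,1)$ there is $A_\beta$ such that
$$|\dot x-\dot y|\le A_\beta|x-y|^\beta\quad\text{for all marked points }x,y.$$

**Proposition 6.** *If $T$ is not porous at $0$, then $v$ is tame.*

*Proof.* **Step 1: parameter scales.** Normalize the maps of the complex bounds by the affine change $c\mapsto0$, $f^{n_k}(c)\mapsto1$. Their ranges are uniformly bounded. By the modulus bound, their domains contain the $3\delta$-neighbourhoods of the normalized intervals $I_{k,0}$, for a fixed $\delta>0$.

Keep only the periods $N_k=n_{k_0+pk}$, with $k_0$ and $p$ large, and renumber the levels accordingly. Write $g_k:U_k\to V_k$ for the normalized maps, $J_k$ for the normalized central intervals, and $W_k$ for the $2\delta$-neighbourhood of $J_k$. For each critical $c'\in\Lambda$, let $u_k^{c'}\in J_k$ be the normalized first point of its orbit in the central interval.

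With $m_k=N_{k+1}/N_k$, the data $\mathbf g_k=(g_k,(u_k^{c'})_{c'})$ satisfy
$$g_{k+1}(z)=\frac{g_k^{m_k}(\sigma z)}\sigma,\qquad u_{k+1}^{c'}=\frac{g_k^{j}(u_k^{c'})}\sigma,\qquad \sigma=g_k^{m_k}(0),$$
where $0\le j<m_k$ depends on $k$ and $c'$. The $m_k$ are bounded, and $|\sigma|$ is bounded below. For $p$ large, $|\sigma|<\frac12$, and by (1) the first $m_k$ iterates of $\sigma U_{k+1}$ stay within $\delta$ of $J_k$.

The same formulas therefore define $R_k\mathbf g$ for nearby holomorphic data $\mathbf g$, and there are $L$ and $\varepsilon>0$, independent of $k$, with
$$\|R_k\mathbf g-\mathbf g_{k+1}\|_{U_{k+1}}\le L\|\mathbf g-\mathbf g_k\|_{W_k}\quad\text{if }\|\mathbf g-\mathbf g_k\|_{W_k}\le\varepsilon.\tag{6}$$
The norm is the maximum of the sup norm on the indicated set and the moduli of the $u$-coordinates. We may take $\varepsilon$ as small as we like.

Define $\mathbf g_{0,t}$ from $f_t$ using the same iterates as for $f$. Choose a small $r_0$ such that $\|\mathbf g_{0,t}-\mathbf g_0\|_{U_0}\le\varepsilon$ for complex $|t|<r_0$. Inductively, put $\mathbf g_{k+1,t}=R_k\mathbf g_{k,t}$ for $|t|<r_k$. Let $r_{k+1}\in(0,r_k]$ be the largest radius such that
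$$\|\mathbf g_{k+1,t}-\mathbf g_{k+1}\|_{W_{k+1}}\le\varepsilon\qquad(|t|<r_{k+1}).$$
If $\varepsilon$ and $r_0$ are small, the following holds for $t\in T$ with $|t|<r_k$.

> $(*)$ The orbit of $0$ under $g_{k,t}$ stays within $\delta$ of $J_k$ and is $C$-regular. Each critical value of $g_{k,t}$, and each $u^{c'}_{k,t}$, lies in the closure of this orbit or at distance at least $1/C$ from it.

To see this, let $y^k(t)$ be the normalized orbit of $c_t$ under $f_t^{N_k}$. By Lemma 2, $y^0(t)$ is $C$-regular. Suppose $y^k(t)$ is $C$-regular. Its first $M$ terms are iterates of $0$ under $g_{k,t}$, so they are close to those of $y^k(0)$. By Lemma 2(b), the whole sequence is $\delta$-close to $y^k(0)$ and has period $m_k$. Hence $y^{k+1}(t)=y^k(t)^{[m_k]}$ is $C$-regular.

Each rescaling by $1/\sigma$ expands. So by Lemma 2(a), the rest of the normalized attractor $\Lambda_t$ stays at distance at least $1/C$. Finally, $g_{k,t}$ is a rescaled iterate of $f_t$ along orbits that stay near $\overline{\mathcal N}$. The only critical points there are the $c'_t$, and these lie in $\Lambda_t$ by Lemma 2(b) and the definition of $E$. This proves $(*)$.

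**Step 2: $\inf_k r_k\theta^{-k}>0$ for every $\theta\in(0,1)$.** Suppose not. Consider the infinitely many $k$ at which $r_k\theta^{-k}$ attains a new minimum. For these, $r_k\le\theta^jr_{k-j}$ for all $j\le k$. The Schwarz lemma and (6) give
$$\|\mathbf g_{k-j,\,r_k\tau}-\mathbf g_{k-j}\|_{U_{k-j}}\le L\varepsilon\theta^j\qquad(|\tau|<1/\theta,\ 0\le j<k).\tag{7}$$

Polynomial-like maps of fixed degree, with connected Julia set and modulus bounded below, form a compact space up to affine conjugacy, in the Carathéodory topology [Mc, Theorem 5.8]. So along a subsequence of $k$, for every $j$,
$$\mathbf g_{k-j,\,r_k\tau}\longrightarrow(G_{j,\tau},u_{j,\tau})$$
locally uniformly. The limit is holomorphic in $\tau$, and $G_{j,0}$ is a solenoidal polynomial-like map. We may assume that each ratio $N_k/N_{k-j}$ is eventually a constant $M_j$.

Let $0\le\tau<1$. Since $T$ is not porous at $0$, there are $t_k\in T$ with $t_k/r_k\to\tau$. By Lemma 2(c) and Hurwitz's theorem, $(*)$ passes to $(G_{j,\tau},u_{j,\tau})$.

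Now let $j\to\infty$ along a subsequence on which $G_{j,0}$ converges to a polynomial-like map $G$. By (7), $G_{j,\tau}\to G$ uniformly in $\tau$. Fix a smooth symmetric disc $V$ slightly smaller than the range of $G$. For large $j$, the maps $G_{j,\tau}$, $0\le\tau<1$, restrict to polynomial-like maps onto $V$. Their critical values and their orbits of $0$ are uniformly close to those of $G$. So the orbits lie in the restricted domains, and by $(*)$ their closures contain the critical values.

Near the boundary of the domain, the branch of $G_{j,\tau}^{-1}\circ G_{j,0}$ close to the identity tends to the identity in $C^1$. Cutting it off gives isotopies as in Proposition 5, with dilatations tending to $1$. Thus, for fixed $\tau\in[0,1)$, there are quasiconformal maps $h_j$ with $K(h_j)\to1$ that carry the $G_{j,0}$-orbit of $0$ to the $G_{j,\tau}$-orbit of $0$.

The operation $x\mapsto x^{[M_j]}$ turns these into the orbits of $0$ under $G_{0,0}$ and $G_{0,\tau}$. The correspondingly rescaled maps $h_j$ fix $0$ and $1$, so they tend to the identity. Hence these two orbits are equal. So $G_{0,\tau}=G_{0,0}$ on a Cantor set, and therefore everywhere. By $(*)$ and continuity, the coordinates of $u_{0,\tau}$ stay in this Cantor set, so they are constant too.

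By the identity theorem, $(G_{0,\tau},u_{0,\tau})$ is constant on $|\tau|<1/\theta$. Therefore $\|\mathbf g_{k,t}-\mathbf g_k\|_{W_k}\to0$ along our subsequence, uniformly for $|t|\le\theta^{-1/2}r_k$. Since $r_k<\theta^{-1/2}r_k<r_{k-1}$, this contradicts the maximality of $r_k$.

**Step 3: the Hölder estimate.** Let $x,y$ be marked points of times at most $N_{k+1}$. Suppose they lie in the same interval $I$ of level $k$, but in different children.

Fewer than $N_k$ further iterates bring both to the central interval. There they become points of the form $g_k^j(u_k^{c'})$, with $j\le m_k+1$, at a definite distance from each other. As $\varepsilon$ is small, the continuations of these two points are defined and distinct for all $|t|<r_k$.

Thus $x(t)-y(t)$ has no zero in this disc, and it is bounded by a constant $A_0>\operatorname{diam}\Omega$. The Schwarz lemma, applied to its logarithm, gives
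$$|\dot x-\dot y|\le\frac2{r_k}\,|x-y|\log\frac{A_0}{|x-y|}=O(|I|^\beta).$$
The last estimate holds for every $\beta<1$, by Step 2 and $|I|=O(\kappa^k)$. If $x,y$ lie in the same child, the bound $O(|I|^\beta)$ follows by comparing both with a marked point in another child.

For any marked point $x$, let $I_k(x)$ be its interval of level $k$. Let $x^k$ be the point $f^j(c)$, $0\le j<N_k$, in that interval. We have shown that $|\dot x^{k+1}-\dot x^k|=O(|I_k(x)|^\beta)$. The same bound holds for $|\dot x-\dot x^k|$ once $k$ is large. Summing a geometric series gives
$$|\dot x-\dot x^k|=O(|I_k(x)|^\beta)$$
for all $k$, uniformly in $x$. In particular the velocities are bounded, which handles pairs in different intervals of level $0$.

For other pairs $x,y$, use the last level at which they share an interval; its length is $O(|x-y|)$. If they occupy the same position, let $k\to\infty$. ∎

## 6. Some direction is not tame

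**Proposition 7.** *For every $f\in E$, some $v_j$ is not tame.*

*Proof.* The velocity of a critical point $c'$ is $-v'(c')/f''(c')$. The velocity of $x=f^j(c')$, $j\ge1$, is
$$\dot x=\sum_{0\le i<j}Df^{j-i-1}(f^{i+1}c')\,v(f^ic').\tag{8}$$
These expressions are linear in $v$. Suppose all $v_j$ are tame. Then the Hölder estimates hold for every complex polynomial multiple $v$ of $\Pi$.

**Step 1: there are no critical relations.** Suppose $f^j(c')=c''$, where $j\ge1$ and $c',c''\in\Lambda$ are critical. The points $y_i=f^i(c')$ are distinct and differ from $\pm1$. The two velocities at $c''$ differ by a linear combination of $v(y_0),\dots,v(y_{j-1}),v'(y_j)$, whose last two coefficients are nonzero. At least one of $y_{j-1},y_j$ is not a zero of $\Pi$. Hermite interpolation gives a multiple $v$ of $\Pi$ for which the velocities differ, contradicting tameness.

Fix a deep polynomial-like renormalization $F=f^n:U\to V$, with central interval $I$ and Cantor set $P=\Lambda\cap I$. Its critical values have the form $f^j(c')$ with $1\le j\le n$. Let $\mathcal O\subset P$ be the union of their forward orbits.

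There are no critical relations, and $f$ is injective on $\Lambda$. So the critical points of $F$ are simple. Moreover, if $x\in\mathcal O$, then $F(x)$ is not a critical value, and in particular $x$ is not critical.

Put $\alpha(x)=\dot x$ and $w=\partial_tf_t^n|_{t=0}$. The chain rule gives
$$\alpha(Fx)=w(x)+F'(x)\alpha(x)\quad(x\in\mathcal O),\qquad \alpha(F\zeta)=w(\zeta)\quad(F'(\zeta)=0).\tag{9}$$

Let $\mathcal A$ be the Banach space of integrable holomorphic functions on $V$. Let $\mathcal A'$ be the larger space in which simple poles are allowed at the $s\ge1$ critical values. The inclusion $\mathcal A\to\mathcal A'$ is Fredholm of index $-s$. The operator $F_*:\mathcal A\to\mathcal A'$ is compact, because $U\Subset V$. Hence
$$1-F_*:\mathcal A\to\mathcal A'\quad\text{has index $-s$ and is not onto.}\tag{10}$$
We shall contradict (10). Fix any $\phi\in\mathcal A'$.

**Step 2: a solution off $P$.** We claim that $\Phi=\sum_{N\ge0}F_*^N\phi$ converges locally uniformly on $V\setminus P$. On $U$ we have $|\phi|=O(F_*|1|)$, so it suffices to sum the functions $F_*^N|1|$.

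Their integrals over $V\setminus U$ are the areas of the disjoint sets $F^{-N}(V\setminus U)$, and so have a finite sum. By Koebe's distortion theorem, the values of $F_*^N|1|$ on a compact subset of the connected domain $V\setminus P$ are mutually comparable, uniformly in $N$. This proves the claim.

The same disjointness shows that $\Phi$ is integrable on $V\setminus U$. Clearly $\Phi-F_*\Phi=\phi$. It remains to show that $\Phi$ extends holomorphically across $P$.

**Step 3: residues.** Each $\psi=F_*^N\phi$ has finitely many poles, all simple and in $\mathcal O$. Put
$$\ell(\psi)=\sum_{x\in\mathcal O}\alpha(x)\operatorname{Res}_x\psi .$$
For each interval $J$ of $P$ of deep level $l$, choose $x_J\in J\cap\mathcal O$. Let $\rho_J$ be the sum of the residues of $\psi$ in $J$. Averaging Cauchy's formula over circles in $D_J$ gives $|\rho_J|=O(|J|^{-1}\int_{D_J}|\psi|)$.

The sums $\sum_J\alpha(x_J)\rho_J$ over level $l$ tend to $\ell(\psi)$. By tameness, consecutive sums differ by
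$$O\Big(\sum_J|J|^{\beta-1}\int_{D_J}|\psi|\Big).$$
The lengths $|J|$ decay at most exponentially in $l$. So for $\beta$ close to $1$, this is $O(\omega^l\int_{\mathcal D_l}|\psi|)$. Proposition 4 now shows that $\ell(F_*^N\phi)\to0$ along a sequence of times.

A change of variables gives $\operatorname{Res}_yF_*\psi=\sum_{F(x)=y}\operatorname{Res}_x(\psi/F')$. Together with (9), this yields
$$\ell(F_*\psi)-\ell(\psi)=\sum_{x\in U}\operatorname{Res}_x\frac{w\psi}{F'}.$$
Let $\Sigma$ be a smooth Jordan curve around $I$, so close to $I$ that the critical points of $F$ outside $I$ lie outside $\Sigma$. Sum the last identity over $\psi=\phi,F_*\phi,\dots$ and pass to the limit. We obtain
$$\frac1{2\pi i}\oint_\Sigma\frac{w\Phi}{F'}\,dz=-\ell(\phi)-\sum_{F'(\zeta)=0,\ \zeta\notin I}\alpha(F\zeta)\frac{\Phi(\zeta)}{F''(\zeta)}.\tag{11}$$
The right side involves $\alpha$ only at the critical values of $F$.

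**Step 4: localizing the perturbation.** Let $\mathcal K$ be the union of the disjoint closed discs $\overline D_J$ over the $n$-intervals $J$ of $\Lambda$. Take $\Sigma$ so close to $I$ that $f^j(\Sigma)$ lies in the disc of $f^j(I)$ for $0\le j<n$. Both sides of (11) are then continuous in $v$ for the sup norm on $\mathcal K$.

Let $a$ be any polynomial. By Runge's theorem, (11) also holds for
$$v=\Pi f'a\ \text{ on }\overline D_I,\qquad v=0\ \text{ on }\mathcal K\setminus\overline D_I .$$
For this $v$ we have $w=\Pi F'a$ on $\Sigma$. By (8), $\alpha$ vanishes at every critical value $f^j(c')$ of $F$. Indeed $v(c')=0$, and the points $f^i(c')$ with $0<i<j\le n$ lie in non-central intervals. Thus
$$\oint_\Sigma a\,\Pi\Phi\,dz=0\quad\text{for every polynomial }a.$$
By Cauchy's formula, $\Pi\Phi$ extends holomorphically across $P$. So $\Phi$ is holomorphic on $V$, except possibly for a pole at $0$ when $0\in P$.

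Suppose this pole exists. In $\Phi=\phi+F_*\Phi$, the right side can have poles only at the critical values and at $F(0)\ne0$. Hence $0$ is a critical value, and so $F(0)$ is not. But then the right side has a pole at $F(0)$, while the left side does not. So there is no pole.

Therefore $\Phi\in\mathcal A$. As $\phi\in\mathcal A'$ was arbitrary, this contradicts (10). ∎

By Propositions 6 and 7, the closed sets $E_{i,C}$ of Section 2 have the property stated in Theorem 1. This completes the proofs of Theorem 1 and Theorem A.
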